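\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\QH}{\mathcal{Q}(H)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\se}{\sigma_{\mathrm e}}
\newcommand{\sle}{\sigma_{\mathrm{le}}}
\newcommand{\sred}{\sigma_{\mathrm{red}}}

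\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[BDF theory without normality]
{Brown--Douglas--Fillmore Theory without Normality:
Compact Perturbations and Similarity Orbits of Almost Commuting Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Brown--Douglas--Fillmore theory to arbitrary $n$-tuples
of Hilbert space operators that commute modulo the compact operators.
After a diagonal tuple is added, the index class is the only obstruction
to a commuting compact perturbation whose spectrum is discrete outside
the essential spectrum. It is also a complete invariant for approximate
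similarity in the Calkin algebra. Both statements hold under mild
conditions on the essential spectrum. In particular, Curto's
compact-perturbation question, which has a negative answer as posed, has
a positive answer stably. The proofs use a weighted Dolbeault--Koszul
complex to give every almost commuting tuple an essentially normal
complement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-introduction}

All Hilbert spaces in this article are complex and separable, and $H$ is
infinite dimensional. We denote by $q$ the quotient map from $\BH$ onto
the Calkin algebra $\QH=\BH/\K(H)$. The essential spectrum of an
operator $T$, and the function $\lambda\mapsto\ind(T-\lambda)$ on its
complement, are unchanged by compact perturbations and by similarities.

Three classical theorems show how much these data determine. By the
theorem of Brown, Douglas and Fillmore \cite{BDF1973}, they classify
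essentially normal operators up to unitary equivalence modulo $\K(H)$.
By a theorem of Stampfli \cite{Stampfli}, any operator with vanishing
index function has a compact perturbation whose spectrum is its
essential spectrum. Finally, they are the principal invariants in the
description of the closure of a similarity orbit by Apostol, Herrero and
Voiculescu \cite{AHV,AFHV}.

Fix $n\geq1$. A tuple $A=(A_1,\ldots,A_n)$ is \emph{almost commuting}
if the elements $a_i=q(A_i)$ commute, and \emph{essentially normal} if
they are also normal. We write $\sigma$ for Taylor's joint spectrum
\cite{Taylor} and put $\se(A)=\sigma(a)$. The tuple is \emph{Fredholm}
if $0\notin\se(A)$. Curto \cite{Curto} associated with each
$\lambda\notin\se(A)$ a Fredholm operator $D^{\mathrm{odd}}_{A-\lambda}$,
whose index is $\ind(A-\lambda)$. Over a compact set $L$ disjoint from
$\se(A)$, this family has an \emph{index class}
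\[
 \Ind_LA\in K^0(L).
\]
Invariants of this kind were studied by Levy \cite{Levy}. For essentially
normal tuples whose essential spectrum is a given finite polyhedron,
they are complete invariants of unitary equivalence modulo $\K(H)$
\cite{BDF1977}.

The other two theorems require no normality. Their proofs do not pass to
tuples, because a perturbation generally destroys commutativity. Curto
\cite{CurtoProblems} asked whether a commuting Fredholm pair of index
zero has a commuting Taylor-invertible compact perturbation, and Gelca
\cite{Gelca} found a counterexample. Closures of joint similarity orbits
were investigated by Curto and Herrero \cite{CurtoHerrero}, who treated
in particular tuples with totally disconnected spectrum and limits of
nilpotent and of normal tuples.

Recently Li, Li and Wang \cite{LLW} related a class of nonnormal tuples
to the essentially normal theory. They joined every Fredholm tuple with
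$[a_i,a_j^*]=0$ for $i\ne j$ to an essentially normal tuple by a segment,
and deduced that the index classifies the path components of this class.
Their deformation moves the essential spectrum and retains one integer.
We give a reduction to the essentially normal case that applies to every
almost commuting tuple and retains both the essential spectrum and the
index class. It yields multivariable forms of the compact-perturbation
theorem and of the similarity orbit theorem.

For a nonempty compact set $X\subseteq\C^n$, let $N_X$ be a diagonal
tuple whose entries are dense in $X$, each being repeated infinitely
often.

\begin{theorem}\label{thm-lifting}
Let $A$ be almost commuting, and let $X\supseteq\se(A)$ be a compact
set that is a retract of one of its neighborhoods, for example a finite
polyhedron. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $\Ind_LA=0$ for every compact set $L\subseteq\C^n\setminus X$;
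\item $A\oplus N_X$ is a compact perturbation of a commuting tuple whose
Taylor spectrum has no accumulation point outside $X$.
\end{enumerate}
\end{theorem}

When $X$ is a large ball, this shows that every almost commuting tuple
has a commuting compact perturbation after a diagonal tuple is added.
When $X$ is a spherical shell, it shows that the obstruction found by
Gelca is unstable: an almost commuting Fredholm tuple has index zero
if and only if its sum with some invertible diagonal tuple has a
commuting Taylor-invertible compact perturbation
(Corollary~\ref{cor-curto}).

The second theorem involves two subsets of $\se(A)$. The left essential
spectrum $\sle(A)$ consists of the points $\lambda$ for which
$\sum_i(a_i-\lambda_i)^*(a_i-\lambda_i)$ is not invertible. The reducing
essential spectrum $\sred(A)$ consists of the values at $a$ of the
characters of $C^*(1,a)$. A point $\lambda$ of a compact set $X$ will be
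called \emph{thick} in $X$ if there is a sequence $r_k\downarrow0$ such
that no nonzero polynomial in $\C[z_1,\ldots,z_n]$ vanishes on
\begin{equation}\label{def-thick}
 \{v\in\C^n:\dist(\lambda+r_kv,X)=o(r_k)\}.
\end{equation}
For example, all points of a closed polydisc, of a sphere and of the
torus $\T^n$ are thick in any set containing them.

\begin{theorem}\label{thm-orbit}
Let $A$ and $B$ be almost commuting. Suppose that every nonempty clopen
subset of $\se(A)$ contains a thick point of $\sle(A)$, and that
$\se(B)=\sred(B)$. The following conditions are equivalent:
\begin{enumerate}[(1)]
\item there are invertible operators $W_k$ such that
$q(W_kAW_k^{-1})$ converges to $q(B)$;
\item $\se(A)\subseteq\se(B)$, every component of $\se(B)$ meets
$\se(A)$, and $\Ind_LA=\Ind_LB$ for every compact set
$L\subseteq\C^n\setminus\se(B)$.
\end{enumerate}
\end{theorem}

The hypothesis on $B$ holds for every essentially normal tuple, and for
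$B'\oplus N_X$ whenever $B'$ is almost commuting and $\se(B')\subseteq X$.
Consequently the index class gives a stable classification of arbitrary
almost commuting tuples up to approximate similarity
(Corollary~\ref{cor-classification}). For commuting tuples there is also
a version in the operator norm (Theorem~\ref{thm-norm}).

Both theorems rest on the following one, which has no hypothesis on the
tuple or on its spectrum. It plays the part that the existence of
inverses in $\Ext(X)$ plays for essentially normal tuples.

\begin{theorem}\label{thm-complement}
For every almost commuting tuple $A$ there is an essentially normal tuple
$E$ with $\se(E)\subseteq\se(A)$ such that $A\oplus E$ is a compact
perturbation of a commuting tuple whose Taylor spectrum has no
accumulation point outside $\se(A)$.
\end{theorem}

The proof realizes a commuting tuple as a quotient $\cZ/\cR$ of invariant
subspaces of a normal tuple. Here $\cZ$ and $\cR$ are the cycles and the
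boundaries of a Dolbeault--Koszul complex. Complexes and functional
models of this type go back to Taylor's functional calculus
\cite{TaylorCalculus,Vasilescu}; see also \cite{EP,AE}. The new point is
that a Gaussian weight, as in H\"ormander's estimates \cite{Hormander},
makes $\cZ$ almost reducing, while the opposite weight makes $\cR$ almost
reducing. The two weights can be used simultaneously on different blocks
of a triangular form. This gives a path of similarities in the Calkin
algebra, from which we extract one commuting tuple. The last step adapts
the Connes--Higson construction \cite{CH} and the passage from asymptotic
to genuine extensions of Manuilov and Thomsen \cite{MT}. Quasicentral
approximate units were used to lift similarities in \cite{LS}.

Section~\ref{sec-koszul} collects the facts we quote.
Section~\ref{sec-lifting} contains the lifting lemma, and
Section~\ref{sec-normalization} constructs the similarities. The three
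theorems and their corollaries are proved in Section~\ref{sec-proofs}.

\section{Koszul operators and the index class}\label{sec-koszul}

Operations on tuples are performed coordinatewise, and
$\|A\|=\max_i\|A_i\|$. We write $A\equiv B$ for unitary equivalence
modulo compact operators.

\subsection{Koszul operators}
Let $\varepsilon_i$ be exterior multiplication by the $i$th basis vector
$e_i$ on $\Lambda^\bullet\C^n$, and let $\iota_i=\varepsilon_i^*$. For any
tuple $b$ in a unital $C^*$-algebra, put
\[
 D_b=\sum_{i=1}^n(b_i\otimes\iota_i+b_i^*\otimes\varepsilon_i),\qquad
 \mu(b)=\min\sigma(|D_b|).
\]
If $b$ is commuting, then $\lambda\notin\sigma(b)$ if and only if
$\mu(b-\lambda)>0$ \cite{Curto,CurtoPermanence}. The function $\mu$ is
Lipschitz and does not decrease under unital $*$-homomorphisms. Since
$D_\lambda^2=|\lambda|^2$, the function $\lambda\mapsto\mu(b-\lambda)$ has
Lipschitz constant at most one. For a commuting normal tuple $N$ one has
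$\mu(N-\lambda)=\dist(\lambda,\sigma(N))$.

We use the following properties of a commuting tuple $T$ on a nonzero
Hilbert space. Its spectrum is nonempty and invariant under similarity.
If $M$ is a closed invariant subspace and $T/M$ is the quotient tuple,
then $\sigma(T/M)\subseteq\sigma(T)\cup\sigma(T|_M)$ \cite{Taylor}.
A nonempty clopen subset $\Sigma$ of $\sigma(T)$ has a nonzero Riesz
idempotent, which splits $T$ into parts with spectra $\Sigma$ and
$\sigma(T)\setminus\Sigma$ \cite{TaylorCalculus}. By Vasilescu's integral
formula \cite{Vasilescu}, the idempotent of the part of the spectrum
inside a smoothly bounded open set depends continuously on $T$, as long
as the boundary does not meet the spectrum.

\subsection{The index class}
Let $D_A^{\mathrm{odd}}$ be the part of $D_A$ mapping odd degrees to even
degrees. For a compact set $L$ disjoint from $\se(A)$, we define
$\Ind_LA$ as the Atiyah--J\"anich index \cite{Atiyah} of the Fredholm
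family $(D^{\mathrm{odd}}_{A-\lambda})_{\lambda\in L}$. It is additive,
vanishes when the family is invertible, and is unchanged by compact
perturbations and by sufficiently small perturbations. It is invariant
under similarity because the invertible group of $\BH$ is connected.

\begin{lemma}\label{lem-isolated}
Let $T$ be a commuting tuple on $H$, and let $L$ be a compact set that is
disjoint from $\se(T)$ and contains no accumulation point of $\sigma(T)$.
Then $T$ has a commuting finite-rank perturbation with spectrum in
$\sigma(T)\setminus L$. In particular, $\Ind_LT=0$.
\end{lemma}

\begin{proof}
The set $\sigma(T)\cap L$ is clopen in $\sigma(T)$. Its Riesz subspace is
finite dimensional, since otherwise the restriction of $T$ to it would
contribute a point of $L$ to $\se(T)$. Replace this restriction by a
scalar tuple belonging to $\se(T)$.
\end{proof}

The essentially normal tuples with essential spectrum $X$, taken modulo
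$\equiv$, form an abelian group $\Ext(X)$ with neutral element $N_X$, and
$\Ext$ is a covariant functor \cite{BDF1973,BDF1977}. If $E$ is
essentially normal and $\se(E)\subseteq X$, let $[E]_X$ be the class of
$E\oplus N_X$.

\begin{theorem}[{\cite[Section 7]{BDF1977}; see also \cite{KKS}}]
\label{thm-bdf}
If $Y\subseteq\C^n$ is a finite polyhedron, then $[E]_Y=0$ if and only if
$\Ind_LE=0$ for every compact set $L\subseteq\C^n\setminus Y$.
\end{theorem}

This is the identification of $\Ext(Y)$ with the $K$-theory of a
Spanier--Whitehead dual of $Y$. Indeed, the matrix function
$z\mapsto D_z^{\mathrm{odd}}$ generates $K^1(S^{2n-1})$, and $\Ind_LE$ is
the slant product of $[E]_Y$ with the pullback of this generator under
$(z,\lambda)\mapsto(z-\lambda)/|z-\lambda|$.

\subsection{Limits of similar tuples}
Write $A\rightsquigarrow B$ if $B$ is a norm limit of tuples similar to
$A$. This relation is transitive and compatible with finite direct sums,
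and the set of such $B$ is closed. Conjugation by
$\operatorname{diag}(\tau,1)$, with $\tau\to0$, gives
\begin{equation}\label{eq-triangular}
 A\rightsquigarrow A|_M\oplus A/M
\end{equation}
for every closed invariant subspace $M$.

By the spectral theorem, a commuting normal tuple whose spectrum and
essential spectrum both equal $X$ is approximately unitarily equivalent
to $N_X$. Voiculescu's theorem \cite{Voiculescu} says that if $\varphi$
is a unital representation of $C^*(1,q(A))$, then $A$ and
$A\oplus\varphi(q(A))$ are approximately unitarily equivalent, with
compact differences. This applies to $A\oplus N_X$ when
$X\subseteq\sred(A)$. In particular, the summand $N_X$ can be omitted
from Theorem~\ref{thm-lifting} when $X=\se(A)=\sred(A)$.

\section{A lifting lemma for paths in the Calkin algebra}\label{sec-lifting}

In this section, a \emph{polynomial} is a square matrix of noncommutative
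$*$-polynomials in variables $y_1,\ldots,y_n$ with coefficients in $\BH$.
It is evaluated at a tuple in $\QH$ by applying $q$ to the coefficients.
The lemma turns relations that hold asymptotically along a path into
relations that hold exactly in $\QH$. The path need not converge.

\begin{lemma}\label{lem-lifting}
Let $(N_t)_{t\geq1}$ be a norm-continuous path of tuples that are diagonal
in a fixed orthonormal basis. Let $(w_t)_{t\geq1}$ be a norm-continuous
path of invertible elements of $\QH$ such that $w_1$ has an invertible
lift and $x_t=w_tq(N_t)w_t^{-1}$ is bounded. Suppose that $X$ is a compact
set with
\[
 \lim_{t\to\infty}\max_{z\in\sigma(N_t)}\dist(z,X)=0,\qquad
 \liminf_{t\to\infty}\mu(x_t-\lambda)>0\quad(\lambda\notin X).
\]
Given a separable unital $C^*$-algebra $\mathcal C\subseteq\BH$, there is
a commuting tuple $T$ such that
\begin{equation}\label{eq-limit-relations}
 \|f(q(T))\|\leq\limsup_{t\to\infty}\|f(x_t)\|
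\end{equation}
for every polynomial $f$ with coefficients in $\mathcal C$. Moreover,
$\se(T)\subseteq X$, and $\sigma(T)$ has no accumulation point outside
$X$.
\end{lemma}

\begin{proof}
Let $X_j$ be the closure of $X\cup\bigcup_{t\geq j}\sigma(N_t)$. These
compact sets decrease to $X$. We construct tuples
\[
 T_j=V_jM_jV_j^{-1}\qquad(j=1,2,\ldots),
\]
where $q(V_j)=w_j$ and $M_j$ is diagonal and differs from $N_j$ in
finitely many entries. The sets $\Sigma_j=X_j\cup\sigma(M_j)$ will
decrease. Start with $M_1=N_1$ and an invertible lift $V_1$ of $w_1$.

A \emph{test} is a pair $(f,c)$ consisting of a polynomial and a positive
number. It is \emph{valid at stage $j$} if
\[
 \|f(T_j)\|<c,\qquad\sup_{t\geq j}\|f(x_t)\|<c.
\]
We first show that any finite set of tests valid at stage $j$ can be kept
valid at stage $j+1$.

Lift $(w_{j+s})_{0\leq s\leq1}$ to a continuous path of invertible
operators $V(s)$ with $V(0)=V_j$. Let $M(s)$ have the entries of $M_j$ in
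the finitely many places where $M_j$ and $N_j$ differ, and the entries of
$N_{j+s}$ elsewhere. Put $T(s)=V(s)M(s)V(s)^{-1}$. Choose a separable
unital $C^*$-algebra $\mathcal B\subseteq\BH$ containing $\K(H)$, these
paths and the coefficients of the tests. By \cite{Arveson}, the ideal
$\K(H)$ has an approximate unit $(u_m)$ that is quasicentral for
$\mathcal B$ and consists of diagonal positive contractions of finite
rank. There is therefore a unital $*$-homomorphism
\[
 \Phi:C([0,1],\mathcal B)\longrightarrow
 \ell^\infty(\mathcal B)/c_0(\mathcal B),\qquad
 \Phi(g\otimes b)=\bigl[(g(1-u_m)b)_m\bigr].
\]
It vanishes on $C_0((0,1],\K(H))$, which is the kernel of
$F\mapsto(F(0),q\circ F)$. Hence
\begin{equation}\label{eq-Phi}
 \|\Phi(F)\|\leq\max\Bigl\{\|F(0)\|,\ \max_s\|q(F(s))\|\Bigr\},
\end{equation}
and the same inequality holds for matrices.

The image of $\Phi(F)$ in $\ell^\infty(\QH)/c_0(\QH)$ is the constant
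$q(F(1))$. Thus $\Phi(V(\cdot))$ has a representing sequence $V^{(m)}$
with $q(V^{(m)})=w_{j+1}$, and $V^{(m)}$ is invertible for large $m$. Let
$M^{(m)}$ be the diagonal tuple whose $k$th entry is the $k$th entry of
$M(1-u_{m,k})$, where $u_{m,k}$ is the $k$th entry of $u_m$. Piecewise
linear approximation of $M(\cdot)$ shows that this sequence represents
$\Phi(M(\cdot))$. Its entries lie in $\Sigma_j$, and all but finitely many
are those of $N_{j+1}$. For
$T^{(m)}=V^{(m)}M^{(m)}(V^{(m)})^{-1}$, inequality \eqref{eq-Phi} gives
\[
 \limsup_m\|f(T^{(m)})\|\leq
 \max\Bigl\{\|f(T_j)\|,\ \max_s\|f(x_{j+s})\|\Bigr\}<c
\]
for each of the given tests. We take $T_{j+1}=T^{(m)}$ with $m$ large.

We now impose finitely many new tests at each stage and keep them at all
later stages. At stage $1$ impose $(y_i,C)$, $1\leq i\leq n$, for a
sufficiently large $C$. At stage $j$ impose the following three groups.

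(a) Let $\Pi_j$ project onto the first $j$ basis vectors. Impose
$((y_i-T_{j,i})\Pi_j,2^{-j})$ and $(\Pi_j(y_i-T_{j,i}),2^{-j})$ for each
$i$. These polynomials vanish at $T_j$ and on all of $\QH^n$.

(b) Let $f_1,f_2,\ldots$ list the polynomials whose coefficients lie in a
fixed countable dense subset of $\mathcal C$. For $k\leq j$, put
$c_{kj}=\sup_{t\geq j}\|f_k(x_t)\|+2^{-j}$. Since $q(T_j)=x_j$, there is
a matrix $K_{kj}$ of compact operators such that $(f_k-K_{kj},c_{kj})$ is
valid. Impose this test.

(c) Let $L_j=\{\lambda:|\lambda|\leq j,\
\dist(\lambda,\Sigma_j)\geq1/j\}$ and $\lambda\in L_j$. By similarity,
$\lambda$ lies outside $\sigma(T_j)$ and outside $\sigma(x_t)$ for
$t\geq j$. Continuity and the hypothesis give $c_\lambda>0$ such that
$\mu(T_j-\lambda)$ and all $\mu(x_t-\lambda)$, $t\geq j$, are at least
$2c_\lambda$. For a large constant $\Gamma$,
\begin{equation}\label{eq-mu-polynomial}
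 \|\Gamma-D_{y-\lambda}^2\|=\Gamma-\mu(y-\lambda)^2\qquad(\|y\|\leq C).
\end{equation}
So $(\Gamma-D_{y-\lambda}^2,\Gamma-c_\lambda^2)$ is valid. Impose it for
finitely many $\lambda$ such that the open balls with centers $\lambda$
and radii $c_\lambda$ cover $L_j$.

By (a), the bounded sequence $T_j$ converges $*$-strongly to a tuple $T$.
Each $T_j$ is commuting, and hence so is $T$. For every imposed test,
$f(T_j)\to f(T)$ strongly, so $\|f(T)\|\leq c$. Group (b) now gives
\eqref{eq-limit-relations} for each $f_k$, and the general case follows by
approximation. Together with \eqref{eq-mu-polynomial}, it gives
$\se(T)\subseteq X$. By (c), the set $\sigma(T)$ is disjoint from every
$L_j$, and so lies in $\bigcap_j\Sigma_j$. Since $\Sigma_j\setminus X_j$
is finite, all its accumulation points lie in $X$.
\end{proof}

\section{Normalization by similarities}\label{sec-normalization}

Let $a$ be a commuting tuple on a nonzero Hilbert space $H_0$. Fix $r>0$
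and put
\[
 \cA=C^*(1,a),\qquad X=\sigma(a),\qquad
 \Omega=\{z\in\C^n:\dist(z,X)<r\}.
\]
For each integer $j\geq1$, choose a smooth function $0\leq\chi_j\leq1$
that equals one near $X$ and has compact support in
$\{\dist(z,X)<r/(j+1)\}$. Define $\chi_t$ for real $t\geq1$ by linear
interpolation. Then $\supp\chi_t\subseteq\{\dist(z,X)<r/t\}$, and for $t$
in a bounded interval all $\chi_t$ equal one on a common neighborhood of
$X$. The subscript $t$ is often omitted.

\subsection{A truncated Dolbeault--Koszul complex}
Let $\Lambda$ be the exterior algebra on the orthonormal generators
$e_1,\ldots,e_n,d\bar z_1,\ldots,d\bar z_n$. A monomial with $k$ factors
$e_i$ and $l$ factors $d\bar z_i$ has bidegree $(k,l)$ and degree $l-k$.
Put\[
 \cL=L^2(\Omega,\Lambda),\qquad\cE=H_0\otimes\cL,
\]
and let $\cL_0$ and $\cE_0$ be the parts of degree zero. We write $z$ also
for the normal tuple of multiplications by the coordinates. On forms of
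bidegree $(k,l)$, define
\[
 \delta f=\sum_{i=1}^n(z_i-a_i)\iota_if,\qquad
 \dbar_\chi f=\chi\,\dbar f-l\,\dbar\chi\wedge f,\qquad
 d=\dbar_\chi+\delta.
\]
Where $\chi>0$, the second operator is $\chi^{l+1}\dbar\chi^{-l}$. Direct
computation gives
$\delta^2=\dbar_\chi^2=\delta\dbar_\chi+\dbar_\chi\delta=0$. Thus $d$
raises the degree by one, and
\begin{equation}\label{eq-d}
 d^2=0,\qquad[d,z_i]=0,\qquad[d,\bar z_i]=\chi\,d\bar z_i\wedge{}.
\end{equation}

We give $\dbar_\chi$ and $d$ their common maximal domain in $\cE$. The
coefficients of $\dbar_\chi$ are smooth and compactly supported in
$\Omega$. By Friedrichs' lemma \cite{Friedrichs}, smooth compactly
supported forms are a core for $d$, for $d^*$ and for the self-adjoint
operators
\[
 \sD_0=\dbar_\chi+\dbar_\chi^*,\qquad
 \sD=d+d^*=\sD_0+V,\qquad\text{where }V=\delta+\delta^*.
\]
The multiplication operator $V$ is bounded, and $V^2$ is pointwise
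$D_{z-a}^2\otimes1$. Hence $V$ is pointwise invertible outside $X$. Put
\[
 \cZ=\cE_0\cap\Ker d,\qquad\cR=\cE_0\cap\Ran d.
\]
Then $\cR\subseteq\cZ$, and both spaces are invariant under $z$. Let
$\mathbf1\in\cL_0$ be the positive constant function of norm one, of
bidegree $(0,0)$, and put $J_0x=x\otimes\mathbf1$.

\begin{lemma}\label{lem-cohomology}
The map $x\mapsto J_0x+\cR$ is a bijection of $H_0$ onto $\cZ/\cR$ that
intertwines $a$ and $z$.
\end{lemma}

\begin{proof}
We have $dJ_0x=0$ and $d(e_i\wedge J_0x)=z_iJ_0x-J_0a_ix$. This gives the
intertwining relation.

To prove bijectivity, let $\mathcal F$ be the complex of locally
square-integrable $H_0\otimes\Lambda$-valued forms $f$ on $\C^n$ with
$\dbar f$ locally square integrable. Its differential is $\dbar+\delta$,
which is the formula for $d$ with $\chi=1$. The $\dbar$-complex is exact
for $l>0$, by the weighted estimates of \cite[Chapter IV]{Hormander}
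applied to each coordinate in $H_0$. So $\mathcal F$ has the cohomology of
the Koszul complex of $z-a$ on the space $\mathcal O$ of entire
$H_0$-valued functions. In degree zero this is
$\mathcal O/\sum_i(z_i-a_i)\mathcal O$. Division of power series
identifies this quotient with $H_0$ by
$\sum z^\alpha f_\alpha\mapsto\sum a^\alpha f_\alpha$. Thus every class
in $H^0(\mathcal F)$ contains exactly one constant.

We compare $\mathcal F$ with the complex $\Dom d$. In either complex,
put $S=\delta^*V^{-2}$ outside $X$. Then $\delta S+S\delta=1$ and
\[
 dS+Sd=1+\nu,\qquad
 \nu=\chi\sum_id\bar z_i\wedge\frac{\partial S}{\partial\bar z_i}.
\]
The multiplication operator $\nu$ is nilpotent and commutes with $d$.
Hence $h_0=S(1+\nu)^{-1}$ satisfies $dh_0+h_0d=1$ outside $X$. Let $U$ be
the interior of $\{\chi_t=1\}$, choose $\psi\in C_c^\infty(U)$ equal to
one near $X$, and put $h=(1-\psi)h_0$. This smooth multiplication operator
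preserves domains and supports, and
\[
 \rho:=1-dh-hd=\psi+\dbar\psi\wedge h_0.
\]
The operator $\rho$ is the same for both complexes. It maps them into
their common subcomplex of forms with compact support in $U$, and it is a
homotopy inverse of each inclusion. The resulting isomorphism
$\cZ/\cR\cong H^0(\mathcal F)$ takes the class of a constant to the class
of the same constant.
\end{proof}

\subsection{Two opposite weights}
For $s\geq1$, let $\theta^\pm$ act on forms of bidegree $(k,l)$ as
multiplication by
\[
 s^{-k}\exp(\mp s^3|z|^2).
\]
These operators are positive, bounded and invertible, and they commute
with $z$. Put
\[
 \cZ^+=\theta^+\cZ,\qquad\cR^-=\theta^-\cR.
\]
We write $P_M$ for the projection of $\cE_0$ onto a closed subspace $M$.

\begin{lemma}\label{lem-weights}
The space $\cR$ is closed, and there is a continuous function $s=s(t)$
such that
\begin{equation}\label{eq-almost-reducing}
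 \|[P_{\cZ^+},z]\|\leq1/t,\qquad\|[P_{\cR^-},z]\|\leq1/t.
\end{equation}
In degrees $-1$ and $0$, the operator $d$ is bounded below on the
orthogonal complement of its kernel, locally uniformly in $t$.
\end{lemma}

\begin{proof}
We have
\[
 d^\pm:=\theta^\pm d(\theta^\pm)^{-1}=\dbar^\pm+s\delta,\qquad
 \dbar^\pm=\dbar_\chi\pm s^3\chi\sum_iz_i\,d\bar z_i\wedge{}.
\]
Put $\sD_0^\pm=\dbar^\pm+(\dbar^\pm)^*$ and $\sD^\pm=\sD_0^\pm+sV$.
Restrict $t$ to a bounded interval, and choose a single function $\psi$ as
in the preceding proof for this interval. The positive constants $c,C$
below do not depend on $s$ or on $t$ in the interval. Let $f$ be smooth,
compactly supported and of degree $\pm1$, the sign being that of the
operator.

Near the support of $\psi$ we have $\dbar^\pm=\sum_id\bar z_i\wedge b_i$,
where $b_i=\partial/\partial\bar z_i\pm s^3z_i$. Here
$[b_i,b_i^*]=\pm2s^3$, and $[b_i,b_j^*]=0$ for $i\ne j$. In bidegree
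$(k,l)$ this gives
\[
 (\sD_0^+)^2=\sum_ib_i^*b_i+2s^3l,\qquad
 (\sD_0^-)^2=\sum_ib_ib_i^*+2s^3(n-l).
\]
Degree $1$ forces $l\geq1$, and degree $-1$ forces $l\leq n-1$. In both
cases,
\begin{equation}\label{eq-inner}
 \|\sD^\pm\psi f\|\geq(s^{3/2}-Cs)\|\psi f\|.
\end{equation}

The terms of order zero in $\sD_0^\pm$ have scalar coefficients and act as
odd operators in the variables $d\bar z_i$ alone. They anticommute with
$V$. Consequently $\sD_0^\pm V+V\sD_0^\pm$ is $\chi$ times a constant
matrix independent of $s$. Since $V$ is bounded below on the support of
$g=(1-\psi)f$,
\begin{equation}\label{eq-outer}
 \|\sD^\pm g\|^2\geq s^2\|Vg\|^2-Cs\|g\|^2\geq(cs^2-Cs)\|g\|^2.
\end{equation}
Also $\|[\sD^\pm,\psi]\|\leq C$. Combining this with \eqref{eq-inner} and
\eqref{eq-outer}, we get $\|\sD^\pm f\|\geq cs\|f\|$ for all large $s$,
with a smaller $c$. We can thus choose a continuous $s(t)$ such that
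\begin{equation}\label{eq-gap}
 \|d^\pm f\|^2+\|(d^\pm)^*f\|^2\geq t^2\|f\|^2
\end{equation}
for every $f\in\Dom\sD^\pm$ of degree $\pm1$.

By the usual duality argument, \eqref{eq-gap} shows that each
$g\in\Ker d^+$ of degree one equals $d^+u$ for some $u$ with
$\|u\|\leq\|g\|/t$. For $f\in\cZ^+$, apply this to
$g=d^+(\bar z_if)=\chi\,d\bar z_i\wedge f$. Then
$\bar z_if-u\in\cZ^+$, so
\[
 \dist(\bar z_if,\cZ^+)\leq\|f\|/t.
\]

Next let $u\in\Dom d^-$ have degree $-1$ and be orthogonal to $\Ker d^-$.
Then $(d^-)^*u=0$, and \eqref{eq-gap} gives $\|d^-u\|\geq t\|u\|$. Hence
$\cR^-$ is closed. For $f=d^-u$ we have
$\bar z_if=d^-(\bar z_iu)-\chi\,d\bar z_i\wedge u$, so
\[
 \dist(\bar z_if,\cR^-)\leq\|f\|/t.
\]
Both subspaces are invariant under $z_i$, and
\eqref{eq-almost-reducing} follows. Conjugating back by $\theta^\pm$ gives
the assertions about $\cR$ and $d$.
\end{proof}

From now on $s=s(t)$. By the two lemmas and the open mapping theorem,
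$J=(1-P_\cR)J_0$ is an isomorphism of $H_0$ onto $\cZ\ominus\cR$. Put
\[
 \pi=(J^*J)^{-1}J^*:\cE_0\longrightarrow H_0.
\]
This operator vanishes on $\cR$ and on $\cZ^\perp$. Its restriction to
$\cZ$ induces the inverse of the map in Lemma~\ref{lem-cohomology}.

\begin{proposition}\label{prop-absorption}
If $a$ is a commuting tuple and $\sigma(a)$ lies in the interior of a
compact set $Y$, then
\[
 a\oplus N_Y\rightsquigarrow N_Y\qquad\text{and}\qquad
 N_Y\rightsquigarrow a\oplus N_Y.
\]
\end{proposition}

\begin{proof}
Choose $r$ so that $\Omega\subseteq Y$. Regard $z$ as acting on $\cE_0$,
and write $z_M$ for its compression to a closed subspace $M$. If
$\|[P_M,z]\|\leq1/t$, then the infinite multiple $z^{(\infty)}$ is within
$1/t$ of $(z_M\oplus z_{M^\perp})^{(\infty)}$. Adding one more copy of
$z_M$ does not change the unitary equivalence class of the latter tuple.
Since $N_Y$ and $z^{(\infty)}\oplus N_Y$ are approximately unitarily
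equivalent, the distance from $z_M\oplus N_Y$ to the unitary orbit of
$N_Y$ is at most $2/t$. This applies to $\cZ^+$, to $\cR^-$ and to their
orthogonal complements.

By Lemma~\ref{lem-cohomology}, the sequence
\[
 0\longrightarrow\cZ\longrightarrow H_0\oplus\cE_0
 \longrightarrow\cE_0/\cR\longrightarrow0,
\]
with maps $f\mapsto(\pi f,f)$ and $(x,f)\mapsto f-J_0x+\cR$, is exact. Its
maps intertwine the tuples, the middle one being $a\oplus z$. Apply
\eqref{eq-triangular}, and then use the similarity $\theta^+$ on the
subspace and $\theta^-$ on the quotient. This gives
\[
 a\oplus z\rightsquigarrow z_{\cZ^+}\oplus z_{(\cR^-)^\perp}.
\]
In the same way, the flag $\cR\subseteq\cZ\subseteq\cE_0$ gives
\[
 z\rightsquigarrow z_{\cR^-}\oplus a\oplus z_{(\cZ^+)^\perp}.
\]
Add $N_Y$ to both relations and let $t\to\infty$.
\end{proof}

\subsection{Dependence on the parameter}
To use these similarities in the Calkin algebra, we need them to have
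entries in $\cA$ and to commute with $z$ modulo $\cA\otimes\K$. Fix a
compact interval $I\subseteq[1,\infty)$, and put
\[
 \cJ=C(I,\cA\otimes\K(\cL)).
\]
Call a bounded family $y=(y_t)_{t\in I}$ of operators on $\cE$
\emph{admissible} if $y\cJ\subseteq\cJ$, $\cJ y\subseteq\cJ$ and
$[y,z_i],[y,\bar z_i]\in\cJ$ for all $i$. The admissible families form a
unital $C^*$-algebra in which $\cJ$ is an ideal. It contains $\delta$,
$\theta^\pm$ and the projection onto $\cE_0$. Operators on $\cE_0$ are
regarded as elements of the corresponding corner.

\begin{lemma}\label{lem-admissible}
The families $P_\cR$, $P_\cZ$ and $P_{\cZ^+}$ are admissible.
\end{lemma}

\begin{proof}
Fix $\gamma>\|V\|$. Since $\dbar_\chi$ does not involve $a$, we may regard
\[
 G_t=(\sD_{0,t}+i\gamma)^{-1},\qquad F_t=\dbar_{\chi_t}G_t
\]
as operators on $\cL$. They satisfy $\|G_t\|\leq1/\gamma$ and
$\|F_t\|\leq1$. If $\phi$ is smooth and compactly supported, then
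\[
 G_t(\sD_{0,t_0}+i\gamma)\phi=\phi+G_t(\sD_{0,t_0}-\sD_{0,t})\phi.
\]
The vectors $(\sD_{0,t_0}+i\gamma)\phi$ are dense, so $G_t$ and $F_t$ are
strongly continuous at $t_0$. The same argument applies to $G_t^*$, and
$F_t^*\phi=G_t^*\dbar_{\chi_t}^*\phi$. Both families are therefore
$*$-strongly continuous, and multiply $C(I,\K(\cL))$ into itself.

The operator $f\mapsto\sD_0f-(\dbar+\dbar^*)(\chi f)$ has order zero and
is bounded uniformly on $I$. By ellipticity and Rellich's theorem, the
operators $\chi_tG_t$ map the unit ball into a fixed compact subset of
$\cL$. If $\Pi_m$ are finite-rank projections increasing to $1$, then
$\Pi_m\chi_tG_t\to\chi_tG_t$ in norm, uniformly in $t$. Hence
$\chi G\in C(I,\K(\cL))$. For $g=z_i$ or $\bar z_i$, there are constant
matrices $c,c'$ with $[\sD_0,g]=c\chi$ and $[\dbar_\chi,g]=c'\chi$. Thus
\[
 [G,g]=-Gc\chi G,\qquad[F,g]=c'\chi G-Fc\chi G,
\]
which shows that $G$ and $F$ are admissible.

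It follows that $(\sD+i\gamma)^{-1}=G(1+VG)^{-1}$ is admissible, and so
are
\[
 F'=d(\sD+i\gamma)^{-1}=(F+\delta G)(1+VG)^{-1}
\]
and $F''=d^*(\sD+i\gamma)^{-1}=1-i\gamma(\sD+i\gamma)^{-1}-F'$. We have
\[
 F'F'^*=dd^*(dd^*+\gamma^2)^{-1},\qquad
 F''F''^*=d^*d(d^*d+\gamma^2)^{-1}.
\]
In degree zero, their support projections are $P_\cR$ and $1-P_\cZ$. By
Lemma~\ref{lem-weights}, their nonzero spectra in this degree are bounded
away from zero on $I$. Continuous functional calculus shows that these
projections are admissible. Finally, $P_{\cZ^+}$ is the range projection
of the admissible idempotent $\theta^+P_\cZ(\theta^+)^{-1}$, and belongs
to the $C^*$-algebra that it generates.
\end{proof}

\subsection{The path of similarities}
We also move the spectrum of $z$ toward $X$. Let
$\kappa:\Omega\to X$ be a Borel choice of a nearest point. Let
$\beta:[0,\infty)\to[0,1]$ be continuous, equal to zero on $[0,1]$ and to
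one on $[2,\infty)$. Define
\[
 \zeta_t(z)=z+\beta\bigl(t\dist(z,X)/r\bigr)(\kappa(z)-z).
\]
As multiplication tuples on $\cE_0$, the $\zeta_t$ form a bounded
norm-continuous path, and $\sigma(\zeta_t)$ lies within $2r/t$ of $X$.

Let $g$ be a coordinate of $\zeta_t-z$ or its conjugate. It vanishes near
$\supp\chi_t$, so it commutes with $d$ and $d^*$. It therefore commutes
with the projections onto $\cZ$, $\cR$, $\cZ^+$ and $\cR^-$. If
$f\in\cZ\ominus\cR$, then $V(gf)=\sD(gf)=0$, whence $gf=0$. Thus
$\cR\subseteq\cZ$ is an invariant flag for $\zeta_t$, the map $J$
identifies its middle quotient with $a$, and \eqref{eq-almost-reducing}
holds with $\zeta_t$ in place of $z$.

\begin{proposition}\label{prop-path}
There are an isometry $v:H_0\to\cE_0$ with
$vJ_0^*\in\cA\otimes\K(\cL_0)$ and a norm-continuous path of invertible
elements $w_t\in1+\cA\otimes\K(\cL_0)$, with $w_1$ positive, that have the
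following properties. The path $x_t=w_t\zeta_tw_t^{-1}$ is bounded. If
$p=vv^*$, then, in norm as $t\to\infty$,
\begin{equation}\label{eq-asymptotic}
 x_tp\to vav^*,\qquad px_t\to vav^*,\qquad
 (1-p)[x_{t,i},x_{t,j}^*]\to0.
\end{equation}
Finally, $\liminf_t\mu(x_t-\lambda)>0$ for every $\lambda\notin X$.
\end{proposition}

\begin{proof}
For $0<\tau\leq1$, define $R:\cE_0\to\cR^-\oplus H_0\oplus(\cZ^+)^\perp$
by
\[
 Rf=\bigl(\tau^2\theta^-P_\cR f,\ \tau\pi f,\
          (1-P_{\cZ^+})\theta^+f\bigr).
\]
It maps the three summands of
$\cE_0=\cR\oplus(\cZ\ominus\cR)\oplus\cZ^\perp$ isomorphically onto the
three summands of its target. The tuple $R\zeta_tR^{-1}$ is upper
triangular, with diagonal
\[
 y_t=(\zeta_t)_{\cR^-}\oplus a\oplus(\zeta_t)_{(\cZ^+)^\perp}.
\]
By Lemma~\ref{lem-admissible}, $JJ_0^*\in\cJ$ on each compact interval,
so $J^*J$ is a continuous path of invertible elements of $\cA$. The
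entries above the diagonal are therefore $O(\tau)$, locally uniformly in
$t$. Choose a continuous $\tau(t)>0$ such that
$\|R\zeta_tR^{-1}-y_t\|\leq1/t$.

The family
\[
 R^*R=\tau^4P_\cR(\theta^-)^2P_\cR+\tau^2\pi^*\pi
       +\theta^+(1-P_{\cZ^+})\theta^+
\]
is admissible and bounded below on each compact interval, and it commutes
with $\zeta_t-z$. The same is true of $b=(R^*R)^{1/2}$. In particular,
$[b,\zeta]=[b,z]$ has its coordinates in $\cJ$. Write $R=Ub$ with $U$
unitary. Then
\begin{equation}\label{eq-model}
 \|b_t\zeta_tb_t^{-1}-U_t^*y_tU_t\|\leq1/t,
\end{equation}
and the restriction of $U_t^*$ to $H_0$ is the norm-continuous path of
isometries $v_t=J(J^*J)^{-1/2}$.

Next we replace $b$ by an element of $1+\cJ$. For a positive contraction
$u$ on $\cE_0$, put
\[
 b^u=1+u(b-1)u=(1-u^2)+ubu.
\]
This is positive, and $\|(b^u)^{-1}\|\leq\max\{1,\|b^{-1}\|\}$. With
$c=[b,\zeta]$ and $c'=cb^{-1}$, we have
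\[
 b^u\zeta(b^u)^{-1}-b\zeta b^{-1}
 =\bigl([b^u,\zeta]-c+c'(b-b^u)\bigr)(b^u)^{-1}.
\]
Hence there is a function $\eta(t)>0$, bounded below on compact intervals,
such that this difference has norm at most $1/t$ whenever
\[
 [u,\zeta],\quad(1-u)c,\quad c(1-u),\quad c'(1-u),\quad c'(b-1)(1-u)
\]
have norms less than $\eta(t)$. On a compact interval, these conditions
are satisfied by a member of an approximate unit of the degree-zero corner
of $\cJ$ that is quasicentral for $\zeta$ \cite{Arveson}. The conditions
are convex in $u$. A partition of unity in $t$ thus gives a continuous
path $u_t\in\cA\otimes\K(\cL_0)$ satisfying them for all $t\geq1$. Then
$b_t^{u_t}$ is a norm-continuous path in $1+\cA\otimes\K(\cL_0)$.

The projections $v_tv_t^*$ form a continuous path in
$\cA\otimes\K(\cL_0)$. Put $v=v_1$ and $p=vv^*$. There is a continuous
path of unitaries $O'_t\in1+\cA\otimes\K(\cL_0)$ with $O'_1=1$ and
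$O'_tv_tv_t^*O_t'^*=p$. The unitaries $O_t=vv_t^*+(1-p)O'_t$ satisfy
$O_1=1$ and $O_tv_t=v$. Set $w_t=O_tb_t^{u_t}$.

By \eqref{eq-model}, the tuple $x_t$ is within $2/t$ of a unitary conjugate
of $y_t$ in which the middle summand is $vav^*$ on $\Ran p$. Each of the
other two summands is a direct summand of a tuple within $1/t$ of the
normal tuple $\zeta_t$, by \eqref{eq-almost-reducing}. This proves
boundedness and \eqref{eq-asymptotic}. It also gives
\[
 \liminf_{t\to\infty}\mu(x_t-\lambda)\geq
 \min\{\mu(a-\lambda),\dist(\lambda,X)\}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-complement}]
Put $a=q(A)$ and $X=\se(A)$. Represent $\cA=C^*(1,a)$ faithfully and
unitally on a separable Hilbert space $H_0$, and apply
Proposition~\ref{prop-path}. Let $\widetilde H=H\otimes\cL_0$. There are
natural inclusions
\[
 \cA\otimes\K(\cL_0)\subseteq
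 \bigl(\BH\otimes\K(\cL_0)\bigr)/\K(\widetilde H)
 \subseteq\mathcal Q(\widetilde H).
\]
No nonzero multiplication operator on $\cL_0$ is compact. So these
inclusions extend to a unital $*$-homomorphism
\[
 \Psi:\cA\otimes\K(\cL_0)+1\otimes L^\infty(\Omega)
 \longrightarrow\mathcal Q(\widetilde H),\qquad
 \Psi(1\otimes g)=q(1\otimes g).
\]

The tuples $1\otimes\zeta_t$ generate a separable unital commutative
$C^*$-algebra on $\widetilde H$ that contains no nonzero compact operator.
Its identity representation agrees modulo compact operators with a
diagonal representation \cite{BDF1973,Voiculescu}. The images $N_t$ of
$1\otimes\zeta_t$ in this representation form a norm-continuous path of
diagonal tuples with
\[
 q(N_t)=\Psi(\zeta_t),\qquad\sigma(N_t)\subseteq\sigma(\zeta_t).
\]

Apply Lemma~\ref{lem-lifting} to $N_t$ and $\Psi(w_t)$, taking
$\mathcal C$ to contain lifts of $\Psi(p)$ and $\Psi(va_iv^*)$. We obtain
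a commuting tuple $T$ with $\se(T)\subseteq X$ whose spectrum has no
accumulation point outside $X$. By \eqref{eq-limit-relations} and
\eqref{eq-asymptotic},
\begin{equation}\label{eq-exact}
 q(T)\Psi(p)=\Psi(p)q(T)=\Psi(vav^*),\qquad
 (1-\Psi(p))\,q([T_i,T_j^*])=0.
\end{equation}

The partial isometry $\Psi(vJ_0^*)$ has as its initial projection the
class of the projection onto $H\otimes\mathbf1$. Its final projection
$\Psi(p)$ differs from $1$, since $1\notin\BH\otimes\K(\cL_0)$. It
therefore lifts to an isometry $W:H\to\widetilde H$ whose range has
infinite codimension, and $q(WAW^*)=\Psi(vav^*)$. Let $E$ be the
compression of $T$ to $(WH)^\perp$. By \eqref{eq-exact}, $E$ is
essentially normal and $T\equiv A\oplus E$. In particular,
$\se(E)\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lifting}]
Condition (2) implies condition (1) by Lemma~\ref{lem-isolated}.
Conversely, assume (1), and let $A\oplus E\equiv T$ as in
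Theorem~\ref{thm-complement}. For a compact set $L$ disjoint from $X$,
Lemma~\ref{lem-isolated} gives $\Ind_LE=-\Ind_LA=0$. Choose a finite
polyhedron $Y\supseteq X$ that retracts onto $X$. Then $[E]_Y=0$ by
Theorem~\ref{thm-bdf}, and the retraction gives $[E]_X=0$. Hence
\[
 A\oplus N_X\equiv A\oplus E\oplus N_X\equiv T\oplus N_X,
\]
and the last tuple is commuting, with spectrum $\sigma(T)\cup X$.
\end{proof}

For Theorem~\ref{thm-orbit}, the diagonal summand must be produced inside
the closure of the similarity orbit. We use Herrero's theorem
\cite{Herrero} that a normal operator whose spectrum is connected and
contains zero is a norm limit of nilpotent operators.

\begin{lemma}\label{lem-growth}
Let $X\subseteq Y$ be nonempty compact sets. If every nonempty clopen
subset of $Y$ contains a thick point of $X$, then
$N_X\rightsquigarrow N_Y$.
\end{lemma}

\begin{proof}
We first show that
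\begin{equation}\label{eq-polydisc}
 N_X\rightsquigarrow N_{X\cup\Delta}
\end{equation}
for every closed polydisc $\Delta$ centered at a thick point of $X$.
Translate the center to zero, and fix $m\geq1$. The set \eqref{def-thick}
contains a finite set $F$ such that restriction is an isomorphism from the
polynomials of degree less than $m$ onto $\C^F$. There are sets
$F_k\subseteq X$ of the same cardinality with $r_k^{-1}F_k\to F$. For
large $k$, the monomials $z^\alpha$ with $|\alpha|<m$ form a basis of
$\C^{F_k}$. By rescaling, the coefficient of $z^\alpha$ in a monomial of
degree $m$ is $O(r_k^{m-|\alpha|})$. In these bases, the diagonal tuples
with entries $F_k$ therefore converge to the multiplication tuple $S_m$ on
$\C[z]/(z_1,\ldots,z_n)^m$. Thus
\[
 N_X\rightsquigarrow N_X\oplus(S_m\otimes1_H).
\]

Let $Q$ be a commuting tuple of nilpotent operators on $H$. For large $m$,
the map $f\otimes x\mapsto f(Q)x$ exhibits $Q$, up to similarity, as a
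quotient of $S_m\otimes1_H$. The restriction to its kernel is nilpotent,
and has a finite invariant flag with zero tuples on the quotients. By
\eqref{eq-triangular}, $S_m\otimes1_H\rightsquigarrow Q\oplus0$. Since
$0\in X$, we get $N_X\rightsquigarrow N_X\oplus Q$. Herrero's theorem,
applied in each of $n$ tensor factors, shows that $N_\Delta$ is a norm
limit of such tuples $Q$. This proves \eqref{eq-polydisc}.

Now fix $\epsilon>0$. The points of $Y$ that cannot be reached from a
thick point of $X$ by a finite chain in $Y$ with steps shorter than
$\epsilon$ form a clopen set. By hypothesis it is empty. Hence $Y$ is
covered by finitely many closed polydiscs of radius $\epsilon$ with
centers in $Y$, each center being a thick point of $X$ or a point of an
earlier polydisc. Repeated use of \eqref{eq-polydisc} gives
$N_X\rightsquigarrow N_{Y_\epsilon}$, where $Y_\epsilon$ is their union.
As $\epsilon\to0$, these sets converge to $Y$ in the Hausdorff metric, and
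suitable unitary conjugates of $N_{Y_\epsilon}$ converge to $N_Y$.
\end{proof}

\begin{lemma}\label{lem-summand}
Let $A$ be almost commuting, and let $Y$ be a compact set containing
$\se(A)$ in its interior. If every nonempty clopen subset of $Y$ contains
a thick point of $\sle(A)$, then $A\rightsquigarrow A\oplus N_Y$.
\end{lemma}

\begin{proof}
Put $a=q(A)$. For $\lambda\in\sle(A)$, some state of $C^*(1,a)$ vanishes
on $\sum_i(a_i-\lambda_i)^*(a_i-\lambda_i)$. The cyclic vector of its GNS
representation is a joint eigenvector with eigenvalue $\lambda$. Let
$\varphi$ be the direct sum of these representations as $\lambda$ runs
through the entries of $N_{\sle(A)}$. The cyclic vectors span a closed
invariant subspace on which $\varphi(a)$ acts as $N_{\sle(A)}$. The
quotient $C$ is a commuting tuple with $\sigma(C)\subseteq\se(A)$. Using in
turn Voiculescu's theorem, \eqref{eq-triangular}, Lemma~\ref{lem-growth}
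and Proposition~\ref{prop-absorption}, we obtain
\[
 A\rightsquigarrow A\oplus\varphi(a)
 \rightsquigarrow A\oplus C\oplus N_{\sle(A)}
 \rightsquigarrow A\oplus C\oplus N_Y
 \rightsquigarrow A\oplus N_Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-orbit}]
Assume (1). Continuity of $\mu$ gives $\se(A)\subseteq\se(B)$, and the
invariance properties of the index class give $\Ind_LA=\Ind_LB$. If a
component of $\se(B)$ missed $\se(A)$, then so would a nonempty clopen
subset of $\se(B)$. In a faithful representation, its Riesz idempotent
would be the limit of the corresponding idempotents of
$q(W_kAW_k^{-1})$. These are all zero, which is a contradiction.

Assume (2), and put $X=\se(B)$. Let $Y$ be the union of the closed cubes
of a grid of mesh $\epsilon$ that meet $X$. Then $X$ lies in the interior
of $Y$. Every nonempty clopen subset of $Y$ contains a component of $X$,
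and hence meets $\se(A)$ in a nonempty clopen set. By
Lemma~\ref{lem-summand},
\[
 A\rightsquigarrow A\oplus N_Y.
\]

Theorem~\ref{thm-complement} and Lemma~\ref{lem-isolated} give essentially
normal tuples $E,F$ and commuting tuples $T,S$, with spectra in the
interior of $Y$, such that
\[
 A\oplus E\equiv T,\qquad B\oplus F\equiv S.
\]
For a compact set $L$ disjoint from $Y$,
\[
 \Ind_LE=-\Ind_LA=-\Ind_LB=\Ind_LF.
\]
Thus $[E]_Y=[F]_Y$ by Theorem~\ref{thm-bdf}. Let $G$ represent the inverse
of this class in $\Ext(Y)$. Both halves of
Proposition~\ref{prop-absorption} now give
\[
 A\oplus N_Y\equiv T\oplus N_Y\oplus G
 \rightsquigarrow N_Y\oplus G
 \rightsquigarrow S\oplus N_Y\oplus G\equiv B\oplus N_Y.
\]
The tuple $N_Y$ is within $O(\epsilon)$ of a unitary conjugate of $N_X$,
and $B\oplus N_X\equiv B$ because $X=\sred(B)$. Letting $\epsilon\to0$
proves (1).
\end{proof}

\begin{remark*}
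Neither hypothesis of Theorem~\ref{thm-orbit} can simply be omitted.
The pairs $A=N_{\T\times\{0\}}$ and $B=N_{\T\times\overline{\mathbb D}}$
satisfy (2), but every tuple similar to $A$ has second coordinate zero.
For $n=1$, the operator $A=N_{\overline{\mathbb D}}$ and the unilateral
shift $B$ of infinite multiplicity satisfy (2), but $q(B)$ is left
invertible and $q(A)$ is not. We do not describe the orbit closure when
these hypotheses fail.
\end{remark*}

For commuting tuples, the same argument works in the operator norm.

\begin{theorem}\label{thm-norm}
Let $T$ and $S$ be commuting tuples on $H$. Suppose that every nonempty
clopen subset of $\sigma(T)$ contains a thick point of $\sle(T)$, and that
$\sigma(S)=\sred(S)$. Then $T\rightsquigarrow S$ if and only if
$\sigma(T)\subseteq\sigma(S)$ and every component of $\sigma(S)$ meets
$\sigma(T)$.
\end{theorem}

\begin{proof}
Necessity follows as above from the continuity of $\mu$ and of Riesz
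idempotents. For sufficiency, form $Y$ from $X=\sigma(S)$ as in the
preceding proof. Lemma~\ref{lem-summand} and
Proposition~\ref{prop-absorption} give
\[
 T\rightsquigarrow T\oplus N_Y\rightsquigarrow N_Y
 \rightsquigarrow S\oplus N_Y.
\]
Letting $\epsilon\to0$, we get $T\rightsquigarrow S\oplus N_X$. This tuple
is approximately unitarily equivalent to $S$.
\end{proof}

\begin{corollary}\label{cor-classification}
Let $X$ be a compact set each of whose nonempty clopen subsets contains a
thick point of $X$. Let $A$ and $B$ be almost commuting tuples with
essential spectra in $X$. The similarity orbits of $A\oplus N_X$ and
$B\oplus N_X$ have the same closure in the Calkin algebra if and only if
$\Ind_LA=\Ind_LB$ for every compact set $L\subseteq\C^n\setminus X$. Every
such closure is the closure of the orbit of an essentially normal tuple.
\end{corollary}

\begin{proof}
For both sums, the sets $\se$, $\sle$ and $\sred$ all equal $X$. Apply
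Theorem~\ref{thm-orbit} in both directions. If $E$ is the complement of
$A$ given by Theorem~\ref{thm-complement}, then a representative of
$-[E]_X$ has the same index classes as $A$ outside $X$.
\end{proof}

We end with the stable form of Curto's question. Gelca's example shows
that the diagonal summand is necessary here, even when $A$ is commuting.

\begin{corollary}\label{cor-curto}
An almost commuting Fredholm tuple $A$ has index zero if and only if there
is a Taylor-invertible diagonal tuple $N$ such that $A\oplus N$ is a
compact perturbation of a commuting Taylor-invertible tuple.
\end{corollary}

\begin{proof}
If such an $N$ exists, then $\ind A=0$ by additivity. Conversely, let
$\ind A=0$. Choose $0<\epsilon<\dist(0,\se(A))$ and $R>\|D_A\|$, and put
$X=\{\epsilon\leq|z|\leq R\}$. The family $D^{\mathrm{odd}}_{A-\lambda}$ is
invertible for $|\lambda|>R$. On the ball $|\lambda|<\epsilon$, it is
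homotopic to a constant family of index zero. By
Theorem~\ref{thm-lifting}, $A\oplus N_X$ has a commuting compact
perturbation whose spectrum does not accumulate at zero. Now apply
Lemma~\ref{lem-isolated} with $L=\{0\}$.
\end{proof}

\end{document}
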